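# Proof of the parity logarithm in the entanglement of the quantum six-vertex model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the single-copy entanglement $S_\infty$ of the six-vertex Rokhsar–Kivelson state on an infinite cylinder of odd circumference $L$. This is also the min-entropy of the XXZ ring. Pradhan, Cobos, Rico and Sierra conjectured that it contains a term $(\log L)/4K$, where $K$ is the Luttinger parameter. We prove this throughout the critical phase $-1<\Delta\le1$. For $|\Delta|<1$ the remainder is bounded. At the Heisenberg point we find an additional term $\frac14\log\log L$, so the proposed form $aL+b\log L+c$ fails there. The proof rests on a Gaudin-like formula for the largest Schmidt weight at every odd size.

---

At a conformal quantum critical point [1], the corrections to the area law carry universal information. Corners and changes of boundary condition, for example, produce logarithms whose coefficients are fixed by the underlying field theory [2,3]. For Rokhsar–Kivelson (RK) states these terms can be studied in one dimension. The Schmidt weights of a half-infinite cylinder are the squared components of the dominant eigenvector of the classical transfer matrix [4].

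Pradhan, Cobos, Rico and Sierra [5] observed that an odd circumference is enough to produce a logarithm in the six-vertex RK state. They conjectured that $S_\infty=aL+b\log L+c$ with $b=1/4K$. They derived this at $\Delta=1/2$ from the Razumov–Stroganov formulas [6]. Elsewhere they relied on numerical fits, a variational wavefunction [7] and a heuristic conformal argument.

More is known for even rings. The overlap of the Néel state with an arbitrary Bethe vector is a determinant [8,9]. On shell it reduces to a ratio of Gaudin-like determinants [10], and the asymptotic analysis of Ref. [11] finds no logarithm. Recent formulas for odd length concern uniform product states, or the Néel state of an antiperiodic chain [12]. They do not cover the frustrated Néel state of a periodic ring.

In this paper we obtain such a formula for the frustrated state and control its asymptotics rigorously. The main tool is a positivity identity that is special to odd length.

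*Model* — Let $L=2N+1$ and let the vertex weights be $\mathsf a,\mathsf b,\mathsf c>0$. The transfer matrix commutes with

$$H=-\sum_{i=1}^L\left(\sigma_i^x\sigma_{i+1}^x+\sigma_i^y\sigma_{i+1}^y-\Delta\sigma_i^z\sigma_{i+1}^z\right),\qquad \Delta=\frac{\mathsf c^2-\mathsf a^2-\mathsf b^2}{2\mathsf a\mathsf b}.\tag{1}$$

In the sector with $N$ down spins, its dominant eigenvector is the unique positive normalized ground state $\psi$ of $H$. We study

$$S_\infty=-\log p_{\max},\qquad p_{\max}=\max_i\psi_i^2 .$$

Including the spin-reversed sector would only add $\log2$. In the critical phase we write

$$\Delta=\cos\gamma,\quad 0\le\gamma<\pi,\qquad \alpha=\frac{\pi-\gamma}{2\pi}=\frac1{4K}.$$

The sign of the hopping in (1) is dictated by the positive vertex weights, and it is the sign used in [6]. Ref. [5] writes the chain with the opposite sign, which for odd $L$ inserts a flux $\pi$. Our results concern $\psi$, the vector that determines the RK entanglement.

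Set $\operatorname{sh}x=\gamma^{-1}\sinh\gamma x$, $\operatorname{ch}x=\cosh\gamma x$, $\operatorname{th}=\operatorname{sh}/\operatorname{ch}$ and $\nu=\pi/\gamma$. At $\gamma=0$ every expression stands for its limit. With $\theta_n(x)=\pi^{-1}\arctan(\tanh\gamma x\,\cot\frac{n\gamma}2)$, the Bethe equations are

$$Z(x_j)=I_j:=j-\frac{N+1}2,\qquad Z(x)=L\theta_1(x)-\sum_{l=1}^N\theta_2(x-x_l).\tag{2}$$

We call a solution *admissible* if it is real, increasing and symmetric under $x\to-x$. We need two kernels,

$$k(x)=\frac1{2\pi i}\left[\frac1{\operatorname{sh}(x-i)}-\frac1{\operatorname{sh}(x+i)}\right]=\frac\gamma\pi\,\frac{\sin\gamma\,\operatorname{ch}x}{\sinh^2\gamma x+\sin^2\gamma},\qquad q=\theta_2'=\frac{\cos\gamma}{\operatorname{ch}x}\,k .$$

The kernel $k$ is a probability density. The Fourier transforms are

$$\hat k(\omega)=\frac{\cosh\frac{(\nu-2)\omega}2}{\cosh\frac{\nu\omega}2},\qquad \hat q(\omega)=\frac{\sinh\frac{(\nu-2)\omega}2}{\sinh\frac{\nu\omega}2}.\tag{3}$$

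Below, all constants in $O(\cdot)$, $\asymp$ and $C$ depend only on $\Delta$.

*Odd number of spins* — Call a configuration *Néel* if it is a translate of the one with down spins at $2,4,\dots,2N$. It has exactly one pair of parallel neighbours. Appendix A verifies that these configurations attain $p_{\max}$, as assumed in [5].

Put $D_j=Z'(x_j)$ and define

$$G_{jl}=D_j\delta_{jl}+q(x_j-x_l),\qquad M_{jl}=D_j\delta_{jl}-k(x_j-x_l).$$

Here $G$ is the Gaudin matrix. Let $M_+$ be the restriction of $M$ to vectors that are even under $x_j\to-x_j$, and let $\epsilon=N\bmod2$.

**Proposition.** *For every odd $L\ge3$ and every $-1<\Delta\le1$, the state $\psi$ is the Bethe vector of an admissible solution, and*

$$p_{\max}=\left(\frac\pi2\right)^{\epsilon}\frac{\prod_j\frac12|\operatorname{th}(x_j+i/2)|}{\prod_{x_j\ne0}|\operatorname{sh}2x_j|}\;\frac{(\det M_+)^2}{\det G}.\tag{4}$$

The proof is in Appendices B and C. The even-length formula [10] contains only the kernel $q$. The extra site replaces it by $-k$ in the numerator.

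*Special points* — Formula (4) can be checked by hand. For $L=3$ we have $x_1=0$, $M=2\theta_1'(0)$ and $G=3\theta_1'(0)$, which gives $p_{\max}=1/3$ for all $\Delta$. For $L=5$ and $\Delta=1/2$ we have $\operatorname{ch}2x_2=11/10$. The product in (4) is then $25/56$ and the ratio of determinants is $1568/4375$. Hence $p_{\max}=4/25$, in agreement with [6].

*Critical phase* — Define

$$f(x)=\log\frac{2|\operatorname{sh}2x|}{|\operatorname{th}(x+i/2)|},\qquad\rho(x)=\frac1{2\cosh\pi x},\qquad a_\Delta=\int_{\mathbb R}f\rho\,dx .$$

In particular $a_0=\frac12\log2$ and $a_{1/2}=\log(3\sqrt3/4)$, the values found in [5].

**Theorem.** *As $L\to\infty$ through odd values,*

$$S_\infty=a_\Delta L+\frac1{4K}\log L+O(1)\qquad(-1<\Delta<1),\tag{5}$$

$$S_\infty=a_1L+\frac12\log L+\frac14\log\log L+O(1)\qquad(\Delta=1).\tag{6}$$

*Proof.* Put $\Lambda=\pi^{-1}\log L$. Let $\mu=\sum_j\delta_{x_j}/D_j$, and let $\mu_0$ be Lebesgue measure on the interval $[-X,X]$ with the same total mass. Appendix D shows that $X=\Lambda+O(1)$, that $Z'(0)\asymp L$, and that

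$$\sum_{x_j\ne0}f(x_j)=a_\Delta L-\gamma\Lambda+\epsilon\log L+O(1).\tag{7}$$

For an even measure $\lambda$, let $\mathcal D_k[\lambda]$ be the Fredholm determinant of $1-k$ on the even functions in $L^2(\lambda)$. Let $\mathcal D_q[\lambda]$ be that of $1+q$ on all of $L^2(\lambda)$. Then

$$\frac{(\det M_+)^2}{\det G}=Z'(0)^\epsilon\,\frac{\mathcal D_k[\mu]^2}{\mathcal D_q[\mu]}.$$

The factor $Z'(0)^\epsilon$ cancels the term $\epsilon\log L$ in (7).

Appendix E shows that replacing $\mu$ by $\mu_0$ changes each determinant by a factor $\asymp1$. Appendix F gives

$$\begin{aligned}\log\mathcal D_q[\mu_0]&=2X\int\frac{d\omega}{2\pi}\log(1+\hat q)+O(1),\\ 2\log\mathcal D_k[\mu_0]&=2X\int\frac{d\omega}{2\pi}\log(1-\hat k)-\frac{\delta_{\gamma,0}}4\log X+O(1).\end{aligned}\tag{8}$$

By (3),

$$\frac{1-\hat k}{1+\hat q}=\tanh\frac\omega2\,\tanh\frac{\nu\omega}2 .$$

Since $\int_0^\infty\log\tanh(t\omega/2)\,d\omega=-\pi^2/4t$, the determinants contribute $\frac12(\pi+\gamma)\Lambda+\frac14\delta_{\gamma,0}\log\Lambda$ to $S_\infty$. Adding $-\gamma\Lambda$ from (7) leaves $\frac12(\pi-\gamma)\Lambda=\alpha\log L$ as the logarithmic term. ∎

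*Conclusion and outlook* — The coefficient conjectured in [5] is exact in the whole critical phase, so the largest Schmidt weight of an odd cylinder determines $K$. At $\Delta=1$, however, the quantity $S_\infty-a_1L-\frac12\log L$ diverges. The reason is that $k$ becomes a Cauchy density with infinite variance. It is natural to interpret this as an effect of the marginal operator of the Heisenberg chain.

We have not shown that the bounded remainders converge. Finite Rényi indices and the ring with flux $\pi$ are also not treated here.

## Appendix A: The maximal configuration

Encode a configuration by a height function $h:\mathbb Z\to\mathbb Z$ that rises by one at each down spin and stays constant at each up spin. Thus $h(i+L)=h(i)+N$. We first prove log-supermodularity,

$$\psi(h\wedge h')\,\psi(h\vee h')\ge\psi(h)\,\psi(h'),\tag{A1}$$

where $\wedge$ and $\vee$ are the pointwise minimum and maximum.

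Let $T(h,h')$ vanish unless every $m_i=h'(i)-h(i)$ lies in $\{0,\dots,J\}$. Otherwise let it be a product over $i=1,\dots,L$ of the following weights:

- $A_m$ if $m_{i-1}=m_i=m$ and neither height rises;
- $B_m$ if $m_{i-1}=m_i=m$ and both rise;
- $C_m$ if $\{m_{i-1},m_i\}=\{m,m+1\}$.

For $\Delta\ge0$ take $J=1$, $A_m=B_m=1$ and $C_0^2=2+2\Delta$. For $\Delta<0$ put $\zeta=\pi-\gamma$, let $J\ge1$ be the largest integer with $(J+\frac12)\zeta<\pi$, and take

$$A_m=\sin(m+\tfrac12)\zeta,\qquad B_m=A_{J-m},\qquad C_m^2=\sin(m+1)\zeta\;\sin(J-m)\zeta .$$

These are the standard transfer matrices with auxiliary spin $J/2$, and they commute with $H$ [13]. They have positive diagonal entries and allow every single hop. Hence $T^n\mathbf1$, once normalized, converges to $\psi$.

Each weight is a function of four heights. Its support is a sublattice of $\mathbb Z^4$ in which comparable points are joined by unit steps. Log-supermodularity therefore needs checking only on elementary squares, where it reads

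$$C_m^2\ge A_mB_{m+1},\qquad C_m^2\ge A_{m+1}B_m,\qquad A_mB_m\ge C_{m-1}C_m .$$

The last condition arises only for $0<m<J$. For $\Delta\ge0$ the conditions are immediate. For $\Delta<0$ the first two differences equal $\sin\frac\zeta2\sin(J+\frac12)\zeta$ and $-\sin\frac\zeta2\sin(J+\frac32)\zeta$, and both are nonnegative by the choice of $J$. The third follows from $\sin^2(m+\frac12)\zeta\ge\sin m\zeta\,\sin(m+1)\zeta$ and the same inequality for $J-m$.

Products and marginals of log-supermodular functions are log-supermodular [14]. This proves (A1).

We conclude with the ordering argument of Aubry–Mather theory [15]. By (A1), the maximizers of $\psi$ are closed under $\wedge$. They are also closed under horizontal and vertical shifts. Shift one maximizer $h$ so that $h(i)-Ni/L$ attains its minimum at $i=0$, with $h(0)=0$. For $0\le y<L$, the maximizer $h(i-y)+\lceil Ny/L\rceil$ is everywhere at least $\lceil Ni/L\rceil$, with equality at $i=y$. The minimum of these $L$ functions is $\lceil Ni/L\rceil$, which is a Néel configuration.

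## Appendix B: Positivity and the ground state

Fix an admissible solution and write $x_{\bar j}=-x_j$. For a function $F$, put $F^\pm(x)=F(x\pm i/2)$ and $\nabla F=F^+-F^-$. Define

$$Q=\prod_j\operatorname{sh}(x-x_j),\quad\chi_j=\frac1{\operatorname{sh}(x-x_j)},\quad\xi_j=x_j+\frac i2,\quad u=\operatorname{sh}^2x,\quad u_j=\operatorname{sh}^2\xi_j .$$

The $u_j$ are distinct, and the symmetry of the roots gives

$$W:=\frac{Q^+Q^-}{\operatorname{sh}^Lx}=\frac{\prod_j(u-u_j)}{u^N\operatorname{sh}x},\qquad\chi_j^-+\chi_{\bar j}^+=\frac{2\operatorname{sh}x\operatorname{ch}\xi_j}{u-u_j}.\tag{B1}$$

For real $x$ we have $\operatorname{sh}(x+in/2)=i|\operatorname{sh}(x+in/2)|e^{-i\pi\theta_n(x)}$. Hence

$$W^\pm=Q\,\Omega\,e^{\pm i\pi[Z-(N+1)/2]},\qquad\Omega=\frac{|Q(x+i)|}{|\operatorname{sh}(x+i/2)|^L}>0.\tag{B2}$$

The sign of $Q'(x_j)$ is $(-1)^{N-j}$. By (2), both $W^+$ and $W^-$ therefore have derivative $-1/c_j$ at $x_j$, where

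$$c_j=c_{\bar j}=\frac1{|Q'(x_j)|\,\Omega(x_j)}>0 .$$

We expand $1/W$ in partial fractions, as in the construction of the second solution of Baxter's equation [16]. By (B1),

$$\frac1W=\operatorname{sh}x-\sum_jc_j(\chi_j^++\chi_j^-).\tag{B3}$$

Applying $\nabla/2\pi i$ gives the positivity identity

$$g(x):=\frac{\sin\pi[\frac{N+1}2-Z(x)]}{\pi Q(x)\Omega(x)}=\frac{|\operatorname{sh}(i/2)|}\pi\operatorname{ch}x+\sum_jc_jk(x-x_j)>0.\tag{B4}$$

It has three consequences.

1. At $x_j$ the left side equals $D_jc_j$, so $(Mc)_j=\pi^{-1}|\operatorname{sh}(i/2)|\operatorname{ch}x_j>0$. The matrix $M$ is symmetric with negative off-diagonal entries. It is therefore positive definite, and $M^{-1}$ has nonnegative entries. In particular $D_j>k(0)$.
2. Since $\hat k+\hat q=2\sinh((\nu-1)\omega)/\sinh(\nu\omega)>0$, we have $G\ge M>0$ as quadratic forms.
3. The function $Z$ takes values in $I_1+\mathbb Z$ only at the roots, where it is increasing. Thus $|\mathcal N-Z|\le\frac12$ on $\mathbb R$, where $\mathcal N(x)=\frac12\sum_j\operatorname{sgn}(x-x_j)$.

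The Bethe vector, with down spins at $n_1<\dots<n_N$, is

$$\Psi(n)=\sum_{P\in S_N}\prod_je^{2\pi in_j\theta_1(x_{Pj})}\prod_{j<l}\frac{\operatorname{sh}(x_{Pl}-x_{Pj}+i)}{\operatorname{sh}(x_{Pl}-x_{Pj})}.$$

Put $\Pi_n=\prod_{j<l}|\operatorname{sh}(x_j-x_l+in)|$ for $n=0,1$, and $\kappa=|\operatorname{sh}i|$. The Gaudin–Korepin formula [17] reads

$$\|\Psi\|^2=\frac{\Pi_1^2}{\Pi_0^2}\frac{\det G}{\prod_j\theta_1'(x_j)},\qquad\theta_1'(x_j)=\frac\kappa{2\pi|\operatorname{sh}\xi_j|^2}.\tag{B5}$$

In particular $\Psi\ne0$.

We now use the continuation method of Yang and Yang [18]. At $\gamma=\pi/2$, the free-fermion ground state corresponds to an admissible solution. The Jacobian of (2) is $G>0$, so an admissible solution continues locally in $\gamma$, and it stays symmetric by local uniqueness. Bounded roots cannot merge, because the $I_j$ are distinct.

Suppose that exactly $r\ge1$ roots tend to $+\infty$ along a sequence $\gamma\to\gamma_*\in[0,\pi)$. Sum their equations and use $\theta_1(\infty)=\alpha$ and $\theta_2(\infty)=2\alpha-\frac12$. The result is $L=2(N-r)$, which is impossible.

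The solution thus exists on all of $[0,\pi)$. Its Bethe vector is a nonzero eigenvector that depends continuously on $\gamma$. Since the ground state is always simple, this vector remains proportional to $\psi$.

## Appendix C: Computation of the Néel amplitude

The amplitude $\Psi_*=\Psi(2,4,\dots,2N)$ does not depend on $L$. For generic real rapidities, Pozsgay's form of Tsuchiya's determinant [9, Eqs. (3.17)–(3.18)] gives, in our normalization,

$$|\Psi_*|=\frac{\prod_j|\operatorname{sh}\xi_j|^{2N+2}\;\big|\det_{1\le j,m\le N}(\nabla u^{-m})(x_j)\big|}{\kappa^N\prod_j|\operatorname{sh}2x_j|\,\prod_{j<l}|\operatorname{sh}(x_j-x_l)\operatorname{sh}(x_j+x_l)|}.$$

We have used $\coth^2=1+\sinh^{-2}$ to change basis.

The functions $\nabla u^{-m}$ are odd. Passing to the symmetric limit, with $Y=\prod_{x_j>0}\operatorname{sh}2x_j$, gives

$$|\Psi_*|=\frac{\prod_j|\operatorname{sh}\xi_j|^{2N+2}}{2^\epsilon\kappa^NY\Pi_0^2}\,|\det\mathcal E|.\tag{C1}$$

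Here $\mathcal E$ is the matrix, in the basis $u^{-1},\dots,u^{-N}$, of the functionals $\nabla F(x_l)$ for $x_l>0$ and $(\nabla F)'(x_l)$ for $x_l\ge0$.

Change to the basis

$$F_j=W(\chi_j^-+\chi_{\bar j}^+)=2\operatorname{ch}\xi_j\;u^{-N}\prod_{l\ne j}(u-u_l).$$

The determinant of this change of basis has modulus $\prod_j|2\operatorname{ch}\xi_j|\prod_{j<l}|u_j-u_l|$. We have

$$\nabla F_j=W^+(\chi_j+\chi_{\bar j}^{++})-W^-(\chi_j^{--}+\chi_{\bar j}).$$

Equation (B2) then gives

$$\nabla F_j(x_l)=-\frac{\delta_{jl}-\delta_{\bar jl}}{c_l},\qquad\big(\nabla F_j+\nabla F_{\bar j}\big)'(x_l)=-\frac{2\pi i}{c_l}\,(M_{lj}+M_{l\bar j}).$$

Use the columns $F_j$ and $F_j+F_{\bar j}$ for each $x_j>0$, and the single column $F_j$ if $x_j=0$. The matrix becomes block triangular, so

$$|\det\mathcal E|=\frac{(2\pi)^{(N+\epsilon)/2}\det M_+}{\prod_jc_j\,\prod_j|2\operatorname{ch}\xi_j|\,\prod_{j<l}|u_j-u_l|}.$$

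The symmetry of the roots also gives

$$\prod_jc_j^{-1}=\frac{\kappa^N\Pi_0^2\Pi_1^2}{\prod_j|\operatorname{sh}\xi_j|^{2N+1}},\qquad\prod_{j<l}|u_j-u_l|=\frac{\kappa^{N/2}\Pi_0\Pi_1}{\prod_j|\operatorname{sh}2\xi_j|^{1/2}}.$$

Substituting in (C1),

$$|\Psi_*|^2=\frac{\Pi_1^2}{\Pi_0^2}\,\frac{(2\pi)^{N+\epsilon}(\det M_+)^2}{4^\epsilon\kappa^NY^2}\prod_j\frac{|\operatorname{sh}\xi_j|^3}{2|\operatorname{ch}\xi_j|}.$$

Division by (B5) yields (4).

## Appendix D: The Bethe roots at large size

*Counting function.* Let $z(x)=\int_0^x\rho$, so that $z(\infty)=\frac14$. Put $s=\mathcal N-Z$ and $v=\mathcal N-Lz$. Appendix B gives $|s|\le\frac12$. The standard identity $\theta_1=z+q*z$ turns (2) into $Z=Lz-q*v$. Inverting $1+q*$, as is usual in finite-size calculations [19], gives

$$v=s-R*s,\qquad Z=Lz-R*s,\qquad\hat R=\frac{\hat q}{1+\hat q}.\tag{D1}$$

For $\gamma>0$, the function $\hat R$ is analytic and exponentially decaying in a strip, so $R$ and its derivatives decay exponentially. For $\gamma=0$ we have $R=\theta_1'*\rho$. In both cases $R$ and its derivatives are integrable. Hence $v$, $Z-Lz$ and the first three derivatives of $Z-Lz$ are $O(1)$ uniformly on $\mathbb R$. In particular $Z'(0)\asymp L$.

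*The last root.* The bound on $v$ implies that $x_N\ge\Lambda-C$, and that boundedly many roots exceed $\Lambda$. Suppose $x_N-\Lambda$ is unbounded. Along a subsequence, exactly $r\ge1$ roots satisfy $x_j-\Lambda\to\infty$, while the others stay below $\Lambda+C$. For $y>\Lambda+C$,

$$v(y)=-\frac r2-\frac14+\frac12\sum_{l>N-r}\operatorname{sgn}(y-x_l)+O(e^{-\pi(y-\Lambda)}).$$

Sum the equations $I_j-Lz(x_j)=-(q*v)(x_j)$ over these $r$ roots. The sign terms cancel in pairs, and the limit is $[1+\hat q(0)]\,r(\frac r2+\frac14)=0$. This contradicts $1+\hat q(0)=4\alpha>0$. Therefore $x_N=\Lambda+O(1)$.

*Spacings.* Put $\ell(x)=1/(L\rho(x))\asymp e^{-\pi(\Lambda-|x|)}$. On $|x|\le\Lambda+C$ we have $|Z'|,|Z''|\le C/\ell$. Since $D_j>k(0)$ and $D_j=L\rho(x_j)+O(1)$, we also have $D_j\asymp1/\ell(x_j)$.

Between consecutive roots, $Z$ increases by one and $Lz$ by at most a constant. Thus $x_{j+1}-x_j\asymp\ell(x_j)$. Taylor's formula and the trapezoid rule give

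$$x_{j+1}-x_j=\frac1{D_j}+O(\ell(x_j)^2),\qquad\int_{x_j}^{x_{j+1}}s=O(\ell(x_j)^2).$$

The errors from the roots in $[-|x|,|x|]$ sum to $O(\ell(x))$. Consequently $X=\Lambda+O(1)$. The odd primitive $E$ of $\mu-\mu_0$ is supported in $|x|\le\Lambda+C$ and satisfies

$$|E(x)|\le Ce^{-\pi(\Lambda-|x|)}.\tag{D2}$$

Likewise, $s_1(x)=\int_0^xs$ obeys $|s_1|\le C[1+(|x|-\Lambda)_+]$.

*Sums over roots.* Note that $\int F\,dv=\sum_jF(x_j)-L\int F\rho$. Integration by parts shows that this is $O(1)$ when $F$ is bounded, continuous and of bounded variation.

For $\gamma>0$, consider $U(x)=\int|x-y|\,dv(y)$. At $x=x_N$ it equals $(N-L/2)x_N+O(1)$. Moreover $U'=2v$, and the primitive $s_1-R*s_1$ of $v$ is bounded on $|x|\le\Lambda+C$. On this interval, therefore,

$$U(x)=-\Lambda/2+O(1).\tag{D3}$$

The function $f-2\gamma|x|-\log|4z|$ is bounded, continuous and of bounded variation. The term $2\gamma|x|$ contributes $-\gamma\Lambda+O(1)$ to $\int f\,dv$, by (D3).

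It remains to treat $\log|4z|$. The function $R*s$ is odd, bounded and has bounded derivative, so $|R*s|\le C|z|$. Hence $I_j=Lz(x_j)[1+O(1/L)]$, and Stirling's formula gives

$$\sum_{x_j\ne0}\log|4z(x_j)|=\sum_{I_j\ne0}\log\frac{4|I_j|}L+O(1)=-\frac L2+\epsilon\log L+O(1).$$

Since $\int\rho\log|4z|=-\frac12$, this proves (7).

## Appendix E: From the roots to an interval

For $\lambda=\mu$ or $\mu_0$, define the resolvent kernel

$$\Gamma_\lambda(x,y)=k(x-y)+\int k(x-x')k(x'-y)\,d\lambda(x')+\cdots.$$

The series converges for $\mu$ because $M>0$. It converges for $\mu_0$ because the operator is compact and $\hat k<1$ for $\omega\neq0$. The kernel is positive definite, and every term is positive. Since $|k'|\le Ck$, its first derivatives are bounded by $C\Gamma_\lambda$.

We prove below that, for some $\beta<\pi$,

$$\Gamma_\lambda(x,x)\le Ce^{\beta(\Lambda-|x|)}\qquad(|x|\le\Lambda+C).\tag{E1}$$

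*The comparison.* The quantity $\mathcal D_k[\lambda]$ is the determinant of $1-k^{1/2}\lambda k^{1/2}$ on the even functions in $L^2(\mathbb R)$. Its logarithm is therefore concave on the segment from $\mu_0$ to $\mu$. The increment lies between the two endpoint derivatives,

$$-\frac12\int[\Gamma_\lambda(x,x)+\Gamma_\lambda(x,-x)]\,d(\mu-\mu_0)(x),\qquad\lambda=\mu_0,\ \mu .$$

Cauchy–Schwarz gives $\Gamma_\lambda(x,-x)\le\Gamma_\lambda(x,x)$. After integration by parts, each derivative is bounded by $C\int\Gamma_\lambda(x,x)|E(x)|\,dx$. This is $O(1)$ by (D2) and (E1).

The same argument applies to $\mathcal D_q$. Concavity holds because $\hat q$ has a fixed sign. Since $|q|\le k$ and $|q'|\le Ck$, the resolvent series of $q$ and its derivatives are dominated termwise by $C\Gamma_\lambda$.

*Proof of (E1) for $\mu_0$.* We have $\Gamma_{\mu_0}(x,x)=\sup_FF(x)^2/\mathcal B(F)$, where

$$\mathcal B(F)=\int\frac{|\hat F|^2}{\hat k}\frac{d\omega}{2\pi}-\int_{-X}^XF^2\ \ge\ C^{-1}\int F'^2+\int_{|y|>X}F^2 .$$

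The inequality uses $1/\hat k\ge1+\omega^2/C$. Cauchy–Schwarz now gives $\Gamma_{\mu_0}(x,x)\le C[1+(X-|x|)_+]$.

*Proof of (E1) for $\mu$ and $\gamma>0$.* With $\mathbf k_j=k(x-x_j)$, we have

$$\Gamma_\mu(x,x)=k(0)+\mathbf k^TM^{-1}\mathbf k .$$

Because $k\asymp1/\operatorname{ch}$, we get $\mathbf k_j\le C\operatorname{ch}x_j/\operatorname{ch}x$. Consequence 1 of Appendix B then gives $M^{-1}\mathbf k\le Cc/\operatorname{ch}x$ entrywise. Hence $\Gamma_\mu(x,x)\le Cg(x)/\operatorname{ch}x$.

To bound $g$, evaluate (B3) at $x+i\nu/2$:

$$\Phi(x):=\frac{\operatorname{ch}^Lx}{\prod_j|\operatorname{ch}(x-x_j+i/2)|^2}=\operatorname{ch}x+2\gamma^2\sum_jc_j\operatorname{Re}\frac1{\operatorname{ch}(x-x_j+i/2)}.$$

The kernel on the right is positive and comparable to $k$, so $g\asymp\Phi$.

By residues, $\rho*(F^++F^-)=F$ for $F=\log\operatorname{ch}$. Also, $F^++F^--2\gamma|x|$ is bounded and of bounded variation. Using (D3),

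$$\log\Phi(x)=-\int(F^++F^-)(x-y)\,dv(y)=-2\gamma U(x)+O(1)=\gamma\Lambda+O(1).$$

This proves (E1) with $\beta=\gamma$.

*Proof of (E1) for $\mu$ and $\gamma=0$.* Now $k=1/[\pi(1+x^2)]$, so $|k'|\le k$. From $R=\theta_1'*\rho$ we get $\|R\|_1=\frac12$, $\|R'\|_1\le\frac2\pi$ and $\|R''\|_1\le\frac4\pi$. Equation (D1) therefore gives

$$|Z-Lz|\le\tfrac14,\qquad|Z'-L\rho|\le\tfrac13,\qquad|Z''-L\rho'|\le\min(\tfrac2\pi,C|x|).$$

For $x_j\ge0$, put $r=N+1-j$ and $y_j=L\rho(x_j)=\frac L2\cos2\pi z(x_j)$. The first bound gives $L[\frac14-z(x_j)]\ge r-\frac12$. Hence $y_j\ge2r-1$, and $y_N\ge\frac L2\sin\frac\pi L\ge\frac32$ for $L\ge7$.

Since $\rho'=-\pi\rho\tanh\pi x$, the third bound shows that $Z''<0$ on $(0,x_N]$ for large $L$. Thus $1/D_j\le x_{j+1}-x_j$ for $0\le x_j<x_N$. Comparing with the integral over $[x_j,x_j+1/D_j]$, we find for every real $x$

$$\frac{k(x-x_j)}{D_j}\le\int_{x_j}^{x_{j+1}}k(x-y)\,dy+\frac{e^{x_N-x_j}}{2D_j^2}\,k(x-x_N).$$

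We have $e^{\pi(x_N-x_j)}\le2y_j/y_N\le4y_j/3$ and $D_j\ge8y_j/9$. The last coefficients therefore sum to at most

$$0.7\sum_{r\ge2}(2r-1)^{-5/3}\le0.35\int_2^\infty t^{-5/3}\,dt<\tfrac13 .$$

The last root has $1/D_N\le\frac67$. On the other hand, $\int_t^\infty k\ge\frac43k(t)$ for all $t$. With $t=\cot\varphi$, this is the elementary bound $\sin^2\varphi\le\frac34\varphi$.

Add the mirror inequality for $x_j\le0$ and use $\frac43-\frac13-\frac67=\frac17$:

$$\sum_j\frac{k(x-x_j)}{D_j}\le1-\frac17k(x-x_N).$$

So the vector $\tilde c_j=1/D_j$ satisfies $(M\tilde c)_j\ge\frac17k(x_j-x_N)$ and $\mathbf k^T\tilde c\le1$. Since $\mathbf k_j\le e^{|x-x_N|}k(x_j-x_N)$, we obtain $\Gamma_\mu(x,x)\le k(0)+7e^{|x-x_N|}$. By symmetry, (E1) holds with $\beta=1$.

## Appendix F: Determinants on an interval

We use the Kac–Akhiezer theorem [20]. Let $F$ be real and even, with $F,\hat F\in L^1$, $\int|x|F^2<\infty$ and $1+\hat F>0$. If $\hat\phi=\log(1+\hat F)$, then

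$$\log\det(1+F)_{[-X,X]}=2X\phi(0)+\int_0^\infty x\,\phi(x)^2\,dx+o(1).\tag{F1}$$

Taking $F=q$ gives the first line of (8).

The symbol $1-\hat k$ vanishes at the origin, so (F1) does not apply to it. Determinants with such Fisher–Hartwig singularities were studied in [21]. We derive the estimate we need from Kac's random-walk expansion.

Let $\mathsf S_n$ be the random walk with step density $k$, and let $k_n$ be its density. Set $d=2$ if $\gamma>0$ and $d=1$ if $\gamma=0$. Then

$$k_n(x)\le C\min(n^{-1/d},\,n^{1/d}x^{-2}),\qquad\mathbb P\big(\max_{l\le n}|\mathsf S_l|>y\big)\le Cny^{-d}.\tag{F2}$$

For $d=1$, the first bound follows from $k_n=n/[\pi(n^2+x^2)]$. For $d=2$, it follows by Fourier inversion from $\hat k\le(1+\omega^2/C)^{-1}$ and $|(\hat k^n)''|\le C(n+n^2\omega^2)\hat k^n$. The second bound follows from Lévy's inequality.

Let $\mathsf A$ be convolution with $k$ on $L^2[-X,X]$, and let $\mathsf P$ be the reflection. Let $\mathcal R_n$ be the maximum minus the minimum of the walk conditioned on $\mathsf S_n=0$. Then

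$$-2\log\mathcal D_k[\mu_0]=\sum_{n\ge1}\frac{\operatorname{tr}\mathsf A^n+\operatorname{tr}\mathsf P\mathsf A^n}n,$$

$$\operatorname{tr}\mathsf A^n=k_n(0)\,\mathbb E(2X-\mathcal R_n)_+,\qquad\operatorname{tr}\mathsf P\mathsf A^n=\tfrac12\,\mathbb P\big(\max_{0\le l\le n}|\mathsf S_l-\tfrac12\mathsf S_n|\le X\big).$$

Stop the walk at its first exit from $[-y,y]$. By (F2), $k_n(0)\mathbb P(\mathcal R_n>2y)\le Cn^{1+1/d}y^{-d-2}$. Integrating over $y$,

$$k_n(0)\,\mathbb E(\mathcal R_n-2y)_+\le C(n^{1/d}/y)^{d+1}.$$

The choice $y=n^{1/d}$ shows that $r_n:=k_n(0)\,\mathbb E\mathcal R_n$ is bounded.

Put $n_0=X^d$. For $n\le n_0$, the two traces sum to $2Xk_n(0)-r_n+\frac12+O(n/n_0)$. For $n>n_0$, each lies between $0$ and $2Xk_n(0)\le C(n_0/n)^{1/d}$. Therefore

$$-2\log\mathcal D_k[\mu_0]=-2X\int\frac{d\omega}{2\pi}\log(1-\hat k)+\frac12\log n_0-\sum_{n\le n_0}\frac{r_n}n+O(1).\tag{F3}$$

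Since $r_n$ is bounded, the last sum equals $\sum_nt^nr_n/n+O(1)$ with $t=1-1/n_0$. For any fixed $0<t<1$, comparing the trace expansion of $\det(1-t\mathsf A)$ with (F1) yields Kac's identity

$$\sum_n\frac{t^nr_n}n=\int_0^\infty x\,\phi_t(x)^2\,dx,\qquad\phi_t=\sum_n\frac{t^nk_n}n .$$

The interval $0\le x\le1$ contributes $O(1)$, by (F2). For $x\ge1$ there are two cases.

*Case $d=2$.* For $t$ near $1$, the function $1-t\hat k$ has exactly two zeros $\pm i\tau$ in a fixed narrow strip, with $\tau\asymp\sqrt{1-t}$. Shifting the contour gives

$$x\phi_t(x)=\frac1{2\pi i}\int e^{i\omega x}\,\partial_\omega\log(1-t\hat k)\,d\omega=e^{-\tau x}+O(e^{-x/C}).$$

The integral in Kac's identity is thus $\frac12\log n_0+O(1)$. It cancels the term $\frac12\log n_0$ in (F3).

*Case $d=1$.* Here $\phi_t=\pi^{-1}\sum_nt^n/(n^2+x^2)$. Using $1-t^n\le\sqrt{n/n_0}$, we get

$$\phi_t(x)=\frac1{2x}\Big[1+O\big(x^{-1}+\sqrt{x/n_0}\big)\Big]\qquad(1\le x\le n_0),$$

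while $\phi_t\le n_0/x^2$ for $x>n_0$. The integral is $\frac14\log n_0+O(1)$, which leaves $\frac14\log X$ in (F3).

This proves the second line of (8).
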